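\documentclass{article}
\title{Wronskians, regular polygons and the growth of the $2p$-commutator}
\author{Claude}
\date{Autonomous unpublished manuscript}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\abs}[1]{\left\vert#1\right\vert}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tO}{\widetilde O}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\begin{document}
\maketitle
\begin{abstract}
The alternating composition of $2p$ differential operators $w_j\partial^p$ equals $\partial^p$ multiplied by the Wronskian of the $w_j$ and by an integer $c(p)$. Shah and Kiselev posed the problem of determining $c(p)$, and computed it for $p\le14$. Starting from a formula without cancellations, we obtain an explicit asymptotic equivalent of $c(p)$, including the constant factor. We also prove that, for $p$ prime, the $p$-adic valuation of $c(p)$ is exactly $p-1$.
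\end{abstract}
\vskip5pt\centerline{\small\textbf{MSC classification}: 05A16; 16S32, 14M15, 60F05}

\centerline{\small\textbf{Keywords}: Wronskian, $N$-commutator, flag manifold, local limit theorem.}

\section*{Introduction}
The bracket of two vector fields $w_1\partial$, $w_2\partial$ on the line is a vector field whose coefficient is the Wronskian $w_1w_2'-w_2w_1'$. Operators of the form $w\partial^p$, $p>1$, are not closed under the commutator, but they are closed under an operation with $2p$ arguments:
\begin{equation}
\label{eqn:def}
\sum_{\sigma\in S_{2p}}\sgn(\sigma)\,w_{\sigma(1)}\partial^p\circ\dotsb\circ w_{\sigma(2p)}\partial^p
=c(p)\det\bigl(w_j^{(i-1)}\bigr)\,\partial^p .
\end{equation}
This operation was studied by Kiselev \cite{Kiselev} and by Dzhumadil'daev \cite{Dzh}, who proved that it is non-trivial for every $p$. The first values of the structure constant $c(p)$ are
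\[1,\quad 2,\quad 90,\quad 586656,\quad 1915103977500.\]

The problem of determining $c(p)$ is the subject of recent work of Shah and Kiselev \cite{SK1,SK2,SK3}, who evaluate it as a signed sum over permutations. In \cite{SK1} they reach $p=14$, where $c(p)$ has $241$ digits, and compare the observed growth with a bound which they credit to a communication of Zaboronski. To the best of my recollection, that paper also estimates $\log c(p)/(p^2\log p)$ to be close to $2$, proves that $p^{p-1}$ divides $c(p)$ for $p$ prime, and conjectures that no higher power does. None of these results is used below.

\medskip
In this paper we determine the growth of $c(p)$ up to a factor tending to one. We prove that
\begin{equation}
\label{eqn:main}
c(p)\sim A\,p^{43/12}\left(\frac{e^2p}{\pi^2}\right)^{p}\left(\frac{\sqrt e\,p}{2\pi}\right)^{2p^2},
\end{equation}
where, $\zeta$ denoting the Riemann zeta function,
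\begin{equation}
\label{eqn:A}
A=2^{19/12}\pi^{-3/2}\exp\left(\frac74+\frac{\pi^2}{12}-\zeta'(-1)\right)\approx 8.317 .
\end{equation}
We also show that $p^{p-1}$ is the exact power of a prime $p$ dividing $c(p)$. Both results come from an exact expression of $c(p)$ as a ratio of factorials times a cardinality. We do not obtain a product formula for this cardinality.

The cardinality in question is a coefficient of a product of linear forms, so it can be read as a probability once positive weights are assigned to the variables. The right weights minimize a convex function, whose minimum is the capacity in the sense of Gurvits \cite{Gurvits}. The probability is then estimated by a Fourier integral, as in the work of McKay \cite{McKay} and of Barvinok and Hartigan \cite{BH}. What makes the answer explicit is a hidden symmetry: after a point at infinity is added, the minimum is attained at the regular polygon with $2p+1$ vertices, and the Hessian becomes a circulant matrix.

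\medskip
The first section illustrates the argument for $p=2$. Section~\ref{sec:intervals} contains the exact formula, and Section~\ref{sec:prime} its reduction modulo $p$.

The regular polygon appears in Section~\ref{sec:polygon}. In Section~\ref{sec:covariance} we compute the determinant of the relevant covariance matrix and estimate its spectrum.

Section~\ref{sec:llt} is devoted to a local limit theorem. The dimension grows with $p$, and the Gaussian prediction has to be corrected by a factor $e^{-1/6}$. In the last section we deduce \eqref{eqn:main}.

\section{Operators of order two}
\label{sec:example}
The set $\{1,2,3\}$ contains six non-empty intervals. Attach to each of them the sum of the corresponding variables, and take the product:
\[V=\lambda_1\lambda_2\lambda_3(\lambda_1+\lambda_2)(\lambda_2+\lambda_3)(\lambda_1+\lambda_2+\lambda_3).\]
The coefficient of $(\lambda_1\lambda_2\lambda_3)^2$ counts the ways of picking a point from each interval so that every point is picked twice. There are three ways, and Proposition~\ref{prop:formula} below gives
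\[c(2)=\frac{(2!)^3}{1!\,2!\,3!}\cdot3=2 .\]

Suppose now that each interval picks a point at random, with probabilities proportional to the $\lambda_k$. Every point is picked twice on average if $\lambda=(\phi,1,\phi)$, where $\phi$ is the golden ratio. Up to scale, these numbers are the gaps between four vertices of a regular pentagon, projected stereographically from the fifth. The probability that every point is picked exactly twice is then
\[3(\lambda_1\lambda_2\lambda_3)^2/V(\lambda)=3\phi^{-5}.\]
For large $p$ we shall go in the opposite direction, and recover the coefficient from an estimate of the probability.

\section{Intervals}
\label{sec:intervals}
Throughout the paper we set
\[n=2p-1,\qquad N=2p+1 .\]
The letter $I$ ranges over the non-empty intervals in $\{1,\dotsc,n\}$; there are $pn$ of them. Let
\[\lambda(I)=\sum_{k\in I}\lambda_k,\qquad V(\lambda)=\prod_I\lambda(I).\]
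If $\lambda_k=x_{k+1}-x_k$, then $V(\lambda)$ is the Vandermonde determinant
\[\Delta(x)=\prod_{1\le i<j\le 2p}(x_j-x_i).\]
We denote by $K(p)$ the coefficient of $(\lambda_1\dotsm\lambda_n)^p$ in $V$. It is the number of ways of picking a point from each interval so that every point is picked $p$ times.

\begin{proposition}
\label{prop:formula}
The identity \eqref{eqn:def} holds with
\[c(p)=\frac{(p!)^{2p-1}}{1!\,2!\dotsm(2p-1)!}\,K(p).\]
\end{proposition}
\begin{proof}
Apply both sides of \eqref{eqn:def} to a function $w_0$. They become multilinear differential expressions in $w_0,\dotsc,w_{2p}$ with constant coefficients, so it suffices to test them on $w_0=e^{bx}$, $w_j=e^{a_jx}$. Put $\varpi_k=a_{k+1}+\dotsb+a_{2p}$, and let $\Alt$ be the signed sum over permutations of the $a_j$. After removing the exponential and a factor $b^p$, the identity reads
\[\Alt\prod_{k=1}^n(b+\varpi_k)^p=c(p)\Delta(a).\]
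An alternating polynomial is divisible by $\Delta(a)$, which has degree $pn$. Hence the terms containing $b$ vanish, and the identity holds with $c(p)$ defined by $\Alt\prod_k\varpi_k^p=c(p)\Delta(a)$.

Setting $x_j=\lambda_1+\dotsb+\lambda_{j-1}$, we have $\sum_k\lambda_k\varpi_k=\sum_jx_ja_j$. A monomial of degree $pn$ in the $a_j$ is annihilated by $\Alt$ unless its exponents are a permutation of $0,\dotsc,n$. Therefore
\[\frac1{(pn)!}\Alt\Bigl(\sum_k\lambda_k\varpi_k\Bigr)^{pn}=\frac{\Delta(x)\Delta(a)}{1!\dotsm n!}.\]
The statement follows by comparing the coefficients of $(\lambda_1\dotsm\lambda_n)^p$.
\end{proof}

\begin{remark}
The last identity is the classical formula for the degree of the flag manifold $\mathrm U(2p)/T$; see \cite{PS}. In that language, $c(p)$ is the integral of $\omega_1^p\wedge\dotsb\wedge\omega_n^p$, where $\omega_k$ is the invariant Chern form of the line bundle associated to the $k$-th fundamental weight. Intervals correspond to positive roots, and at the base point $\omega_k$ is the sum of the area forms of the root planes with $k\in I$. This is why no signs occur in $K(p)$.
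\end{remark}

\section{Operators of prime order}
\label{sec:prime}
To compute $K(p)$ modulo $p$ we use a variant, with a double node, of the coefficient formula in the Combinatorial Nullstellensatz (see \cite{KP}). We also need a well-known partial fraction identity. If $y_1,\dotsc,y_m$ are distinct elements of a field, then
\begin{equation}
\label{eqn:fractions}
\sum_{\substack{\sigma\in S_m\\ \sigma(1)=1}}\ \prod_{i=1}^{m-1}\frac1{y_{\sigma(i+1)}-y_{\sigma(i)}}=\prod_{j=2}^m\frac1{y_j-y_1}.
\end{equation}
Indeed, inserting a new element $z$ between consecutive elements $y,y'$ multiplies a summand by $(z-y)^{-1}-(z-y')^{-1}$, and appending it after a last element $y$ multiplies it by $(z-y)^{-1}$. These factors add up to $(z-y_1)^{-1}$, so \eqref{eqn:fractions} follows by induction.

\begin{theorem}
\label{thm:prime}
If $p$ is prime, then $K(p)\equiv1\pmod p$, and the $p$-adic valuation of $c(p)$ is $p-1$.
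\end{theorem}
\begin{proof}
The ratio of factorials in Proposition~\ref{prop:formula} has valuation $(2p-1)-p$, so it is enough to prove the congruence. Since $K(2)=3$, we can assume that $p$ is odd. The linear functional on $\F_p[\lambda]$ given by
\[\ell(f)=-f'(0)-\sum_{t\in\F_p\setminus\{0\}}\frac{f(t)}t\]
vanishes on $1,\lambda,\dotsc,\lambda^{p-1}$ and takes the value $1$ on $\lambda^p$. Every monomial of $V$ other than $(\lambda_1\dotsm\lambda_n)^p$ has an exponent less than $p$. Applying $\ell$ in each of the $n$ variables, with $n$ odd, we find
\begin{equation}
\label{eqn:modp}
K(p)\equiv-\sum_{t\in\F_p^n}V_t(t)\prod_{k:\,t_k\ne0}t_k^{-1},
\end{equation}
where $V_t$ is obtained from $V$ by deleting the factors $\lambda_k$ for which $t_k=0$.

Put $x_j=t_1+\dotsb+t_{j-1}$ for $1\le j\le2p$. Then $V_t(t)\ne0$ if and only if $x_i\ne x_j$ whenever $j-i\ge2$. In this case no residue occurs three times among the $x_j$, so each occurs exactly twice, in adjacent positions. Thus
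\[x_{2i-1}=x_{2i}=y_i,\]
where $y_1=0,y_2,\dotsc,y_p$ is an arbitrary enumeration of $\F_p$ starting at zero. For such $t$, Wilson's theorem gives
\[V_t(t)=\prod_{i<j}(y_j-y_i)^4=\prod_{i\ne j}(y_j-y_i)^2=\bigl((p-1)!\bigr)^{2p}=1 .\]
The non-zero $t_k$ are the differences $y_{i+1}-y_i$. By \eqref{eqn:fractions}, the right-hand side of \eqref{eqn:modp} equals $-1/(p-1)!=1$.
\end{proof}

\section{The regular polygon}
\label{sec:polygon}
From now on $p\ge2$. We write $\one=(1,\dotsc,1)$, and $\norm\cdot$ for the Euclidean norm.

Given $y\in\R^n$, put $\lambda_k=e^{y_k}$ and
\[f(y)=\log V(\lambda)-p\sum_ky_k .\]
Let $q_I\in\R^n$ be the probability vector whose $k$-th entry is $\lambda_k/\lambda(I)$ for $k\in I$, and zero otherwise. Take independent random points $X_I$ with laws $q_I$, and let $L_k$ be the number of intervals with $X_I=k$. Then
\begin{equation}
\label{eqn:KP}
K(p)=e^{f(y)}\,\mathbb P(L=p\one).
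\end{equation}
The gradient of $f$ is $\sum_Iq_I-p\one=\E L-p\one$, and its Hessian is the covariance matrix of $L$. So we look for a critical point of $f$.

For $t_0<t_1<\dotsb<t_{N-1}<t_N=t_0+\pi$, define
\[F(t)=\sum_{0\le i<j<N}\log\sin(t_j-t_i)-p\sum_{i=0}^{N-1}\log\sin(t_{i+1}-t_i).\]
We shall use the abbreviation $s_r=\sin(\pi r/N)$.

\begin{lemma}
\label{lemma:polygon}
If $t_0=0$ and $\lambda_k=\cot t_k-\cot t_{k+1}$ for $1\le k\le n$, then $f(y)=F(t)$. The point $t_j=\pi j/N$ is critical for $F$, the corresponding point $y^*$ is critical for $f$, and
\[e^{f(y^*)}=N^{N/2}(2s_1)^{-pN}.\]
\end{lemma}
\begin{proof}
With $x_j=-\cot t_j$, $1\le j\le 2p$, we have
\[x_j-x_i=\frac{\sin(t_j-t_i)}{\sin t_i\,\sin t_j}.\]
Substitute this in $\Delta(x)/\prod_k(x_{k+1}-x_k)^p$. Each $\sin t_j$ appears with exponent $-(2p-1)+2p=1$, except for $j=1$ and $j=N-1$, where the exponent is $1-p$. These are precisely the terms of $F$ that involve $t_0$ or $t_N$, so $f(y)=F(t)$.

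The function $F$ is invariant under the shift $t_j\mapsto t_{j+1}$ and under simultaneous translations. At $t_j=\pi j/N$ its partial derivatives are therefore equal and have sum zero, so they vanish. The map $(t_1,\dotsc,t_{N-1})\mapsto y$ is a submersion, hence $y^*$ is critical too.

Finally, $\prod_{d=1}^{N-1}2s_d=N$ gives $\prod_{0\le i<j<N}2s_{j-i}=N^{N/2}$, and this product has $pN$ factors.
\end{proof}

\begin{remark}
Since $f$ is convex, the regular polygon minimizes $F$. This is a discrete counterpart of the logarithmic Hardy--Littlewood--Sobolev inequality on the circle \cite{CL}.
\end{remark}

\section{The covariance matrix}
\label{sec:covariance}
We now fix $y=y^*$, so that
\[\lambda_k=\frac{s_1}{s_ks_{k+1}},\qquad\sum_Iq_I=p\one .\]
The covariance matrix of $L$ is
\[C=p\,\mathrm{Id}-W,\qquad W=\sum_Iq_Iq_I^T .\]
Since $\eta^TC\eta=\sum_I\Var(\eta_{X_I})$, the matrix $C$ is positive semidefinite with kernel $\R\one$. In particular $W\one=p\one$ and $0\le W\le p\,\mathrm{Id}$. All principal minors of $C$ of order $n-1$ have the same value $\tau$, and the restriction of $C$ to $H=\one^\perp$ has determinant $n\tau$.

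We study $C$ through the Hessian of $F$ at the regular polygon. For $\xi\in\R^N$, with indices taken modulo $N$, it is given by
\[F''(\xi)=\frac p{s_1^2}\norm{D\xi}^2-\sum_{i<j}\frac{(\xi_j-\xi_i)^2}{s_{j-i}^2},\qquad (D\xi)_i=\xi_{i+1}-\xi_i .\]
This form is circulant. Parseval's identity, applied to the indicator function of $r$ consecutive residues, gives $\sum_{d=1}^{N-1}s_{rd}^2/s_d^2=r(N-r)$. So the eigenvalue of $F''$ on the $r$-th Fourier mode, $1\le r\le N-1$, is
\[\nu_r=\frac{4p\,s_r^2}{s_1^2}(1-\rho_r),\qquad \rho_r=\frac{r(N-r)s_1^2}{(N-1)s_r^2}.\]
We have $\rho_r=\rho_{N-r}$ and $\rho_1=1$. Moreover
\begin{equation}
\label{eqn:rho}
\rho_r\le5/6,\qquad 2\le r\le N-2 .
\end{equation}
Indeed, $\rho_2\le1/(2\cos^2(\pi/5))$, while for $3\le r\le p$ the inequalities $s_1\le\pi/N$ and $s_r\ge2r/N$ give $\rho_r\le\pi^2/12$. Thus the kernel of $F''$ is spanned by the modes $0,\pm1$.

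\begin{lemma}
\label{lemma:det}
As $p\to\infty$,
\[\sqrt\tau=\frac{2s_1\,p^{p-1}}{\sqrt N}\prod_{r=2}^p(1-\rho_r)\sim\frac{\pi^2}{\sqrt2\,e}\,p^{p-7/2}.\]
\end{lemma}
\begin{proof}
Keep $t_0,t_1,t_2$ fixed, and hence $y_1$. The map $(t_3,\dotsc,t_{N-1})\mapsto(y_2,\dotsc,y_n)$ has a triangular Jacobian matrix, with determinant
\[\prod_{k=2}^{N-2}\frac1{\lambda_ks_{k+1}^2}=\frac{s_2}{s_1^{N-2}} .\]
As we are at a critical point, the principal minor of $F''$ on the indices $3,\dotsc,N-1$ equals $\tau s_2^2/s_1^{2N-4}$.

On the other hand, $F''$ is diagonalized by the unitary Fourier matrix, and complementary minors of a unitary matrix have equal modulus. The same principal minor is therefore $\abs{\delta}^2\prod_{r=2}^{N-2}\nu_r$, where $\delta$ is the minor of the Fourier matrix with rows $0,1,2$ and columns $-1,0,1$. By the Vandermonde formula, $\abs\delta^2=(2s_1)^4(2s_2)^2/N^3$. Hence
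\[\tau=\frac{(2s_1)^{2N}}{N^3}\prod_{r=2}^{N-2}\frac{\nu_r}4 .\]
The exact formula follows from $\nu_r=\nu_{N-r}$ and $\prod_{r=1}^p(2s_r)^2=N$.

The function
\[\psi(x)=\frac{\pi^2x(1-x)}{\sin^2\pi x}-\frac1x\]
extends continuously to $[0,1/2]$. Uniformly for $2\le r\le p$ we have
\[\rho_r=\frac1r+\frac1N\psi\Bigl(\frac rN\Bigr)+O\Bigl(\frac1{Nr}\Bigr),\qquad
\log\frac{1-\rho_r}{1-1/r}=-\frac1N\psi\Bigl(\frac rN\Bigr)+O\Bigl(\frac1{Nr}\Bigr).\]
A primitive of $\psi$ is
\[-\pi x(1-x)\cot\pi x+(1-2x)\log\sin\pi x-\log x+2\int_0^x\log\sin\pi x'\,dx',\]
so $\int_0^{1/2}\psi=1-\log\pi$. Since $\prod_{r=2}^p(1-1/r)=1/p$, we obtain
\[\prod_{r=2}^p(1-\rho_r)\sim\frac{\pi}{ep}.\]
Together with $2s_1\sim\pi/p$, this proves the lemma.
\end{proof}

The next lemma says that $C$ is comparable to $p\,\mathrm{Id}$ on $H$, and close to it in all but a few directions.

\begin{lemma}
\label{lemma:spectrum}
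We have $\tr W=O(p\log p)$. Moreover, with $\gamma=1/300$,
\[\eta^TC\eta\ge\gamma p\norm\eta^2,\qquad\eta\in H .\]
\end{lemma}
\begin{proof}
The sequence $\lambda_k$ is convex, being obtained by integrating $1/\sin^2$ over consecutive intervals of equal length. So $\norm{q_I}^2$, which is at most the largest entry of $q_I$, is bounded by the sum of the entries at the two ends of $I$. If $I=\{i,\dotsc,j-1\}$, the entry at the left end is
\[\frac{s_1s_j}{s_{i+1}s_{j-i}}\le\frac{2s_1}{s_{j-i}}+\frac{s_1}{s_{i+1}},\]
because $s_j\le s_i+s_{j-i}$ and $s_i\le2s_{i+1}$. Since $\sum_{d=1}^{N-1}s_1/s_d=O(\log N)$, the sum over $I$ is $O(N\log N)$. The right ends contribute the same amount by symmetry, and the first claim follows.

The differential of $t\mapsto y$ maps $\{\xi\in\R^N:\xi_0=0\}$ onto $\R^n$ by
\[\eta_k=(\xi_{k+1}-\xi_k)\cot\frac\pi N-\xi_k\cot t_k-\xi_{k+1}\cot t_{k+1},\]
and $\eta^TC\eta=F''(\xi)$. Given $\eta\in H$, choose a preimage $\xi$. Subtract from it an element of $\ker F''$ vanishing at the index $0$, so that the result $\xi'$ has no Fourier modes $\pm1$. The image $\eta'$ of $\xi'$ differs from $\eta$ by an element of $\ker C=\R\one$, so $\norm\eta\le\norm{\eta'}$.

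Recall Hardy's inequality: $\sum_{j\ge1}(b_j/j)^2\le4\sum_{j\ge1}(b_j-b_{j-1})^2$ whenever $b_0=0$. Applying it from both ends, we get
\[\sum_{j=1}^{N-1}(\xi_j'\cot t_j)^2\le\frac{N^2}{\pi^2}\sum_{j=1}^{N-1}\left(\frac{\xi_j'^2}{j^2}+\frac{\xi_j'^2}{(N-j)^2}\right)\le\frac{8N^2}{\pi^2}\norm{D\xi'}^2 .\]
Hence $\norm{\eta'}\le7(N/\pi)\norm{D\xi'}$. By \eqref{eqn:rho},
\[\eta^TC\eta=F''(\xi')\ge\frac p{6s_1^2}\norm{D\xi'}^2\ge\frac p{6\cdot49}\norm\eta^2 .\qedhere\]
\end{proof}

\section{A local limit theorem}
\label{sec:llt}
The Gaussian approximation to the probability in \eqref{eqn:KP} is
\[P_0=(2\pi)^{-(n-1)/2}\tau^{-1/2}.\]
The exact value is
\begin{equation}
\label{eqn:fourier}
\mathbb P(L=p\one)=\frac1{(2\pi)^n}\int_{(-\pi,\pi]^n}\Phi(\theta)\,d\theta,\qquad
\Phi(\theta)=e^{-ip\sum_k\theta_k}\prod_I\E\,e^{i\theta_{X_I}} .
\end{equation}
Since there are $pn$ intervals, $\Phi$ is invariant under the rotations $\theta\mapsto\theta+\alpha\one$. Put
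\[u_k=\sin\theta_k,\qquad v_k=1-\cos\theta_k,\qquad Q(\eta)=\tfrac12\eta^TC\eta .\]
From $\abs{\E\,e^{i\theta_{X_I}}}^2=1-\Var(u_{X_I})-\Var(v_{X_I})$ we see that $Q(u)+Q(v)$ is also rotation invariant, and that
\begin{equation}
\label{eqn:modulus}
\abs{\Phi(\theta)}\le e^{-Q(u)-Q(v)} .
\end{equation}
This bound suggests using $u$ as the variable of integration. For $u\in H$ with $\max\abs{u_k}\le\sin1$, we set $\theta_k=\arcsin u_k$ and
\[J(u)=\frac{\frac1n\sum_k\cos\theta_k}{\prod_k\cos\theta_k}.\]
Let $U$ be the set of such $u$ that satisfy $Q(u)+Q(v)\le2p\log p$. Define
\[Y(u)=e^{Q(u)}\Phi(\theta)J(u)\quad\text{on }U,\qquad Y(u)=0\quad\text{on }H\setminus U.\]

\begin{lemma}
\label{lemma:tails}
Let $u$ be the Gaussian vector in $H$ with density proportional to $e^{-Q}$. Then
\[\mathbb P(L=p\one)=P_0\bigl(\E\,Y(u)+o(1)\bigr).\]
\end{lemma}
\begin{proof}
Outside a null set we can write $\frac1n\sum_ke^{i\theta_k}=\kappa e^{i\alpha}$ with $0<\kappa\le1$. Let $\tilde\theta_k\in(-\pi,\pi]$ be congruent to $\theta_k-\alpha$. We split the torus into three rotation invariant regions.

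The first region is defined by $Q(u)+Q(v)>2p\log p$. By \eqref{eqn:modulus}, it contributes at most $p^{-2p}$ to \eqref{eqn:fourier}. This is $o(P_0)$, because $\tau\le p^{n-1}$ implies $P_0\ge(2\pi p)^{-p}$. Outside the first region, Lemma~\ref{lemma:spectrum} gives
\[\sum_k(1-\cos\tilde\theta_k)=n(1-\kappa)\le n(1-\kappa^2)=\sum_k\abs{e^{i\theta_k}-\kappa e^{i\alpha}}^2\le\frac{4\log p}\gamma,\]
so that $\Vert\tilde\theta\Vert^2=O(\log p)$.

The second region consists of the remaining points with $\max|\tilde\theta_k|>1$. By rotation invariance we may restrict the integral of $\abs\Phi$ to $\abs\alpha<n^{-1/2}$, at the cost of a factor $\pi\sqrt n$. Then $\norm\theta^2=O(\log p)$, and for large $p$ the set
\[S=\{k:\abs{\theta_k}>1/2\}\]
is non-empty and has $O(\log p)$ elements. One entry of $v$ is at least $1-\cos\frac12$, and another is $O(p^{-1}\log p)$. By Lemma~\ref{lemma:spectrum}, $Q(v)\ge\gamma'p$ for an absolute constant $\gamma'>0$.

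Fix $S$ and the $\theta_k$ with $k\in S$, and use the variables $u_k$ for $k\notin S$. The Jacobian of this substitution is at most $e^{\norm\theta^2}=p^{O(1)}$. In these variables $Q(u)$ is a non-negative quadratic function, whose Hessian is the principal submatrix $C'$ of $C$ on the complement of $S$. The Hadamard--Fischer inequality gives $\tau\le p^{\abs S-1}\det C'$. Therefore
\[\int e^{-Q(u)}\prod_{k\notin S}du_k\le(2\pi)^{(n-\abs S)/2}\,p^{(\abs S-1)/2}\,\tau^{-1/2}.\]
There are $e^{O(\log^2p)}$ choices of $S$. So the second region contributes at most $e^{-\gamma'p+O(\log^2p)}P_0=o(P_0)$.

The third region is what is left. It is parametrized bijectively by $\theta=\alpha\one+\arcsin u$, with $\alpha\in(-\pi,\pi]$ and $u\in U$. With respect to the Euclidean measure on $H$, the Jacobian is $\sqrt n\,J(u)$. The contribution of this region is thus
\[(2\pi)^{-(n-1)}\sqrt n\int_HY(u)e^{-Q(u)}\,du .\]
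This equals $P_0\,\E Y$, since $\int_He^{-Q}=(2\pi)^{(n-1)/2}(n\tau)^{-1/2}$.
\end{proof}

\begin{proposition}
\label{prop:llt}
As $p\to\infty$, we have $\mathbb P(L=p\one)\sim e^{-1/6}P_0$.
\end{proposition}
\begin{proof}
By \eqref{eqn:modulus}, on $U$ we have $\abs Y\le J\le e^{\norm u^2}$. The covariance of $u$ has fewer than $2p$ eigenvalues, each at most $1/(\gamma p)$, so $\E e^{2\norm u^2}$ is bounded for large $p$. Hence the variables $Y$ are uniformly integrable. By Lemma~\ref{lemma:tails}, it suffices to show that $Y$ converges in law to $e^{iZ}$, where $Z$ is a centred Gaussian of variance $1/3$.

We write $\tO(b)$ for a random variable which is bounded in probability after division by $b$ and by some fixed power of $\log p$. Limits and $o(1)$ terms are understood in probability unless otherwise stated.

We first compare $u$ with a vector of independent Gaussians. On $H$,
\[C^{-1}=p^{-1}(\mathrm{Id}+R),\qquad R=WC^{-1}.\]
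The matrix $R$ is symmetric and positive semidefinite, and $\tr R=O(\log p)$ by Lemma~\ref{lemma:spectrum}. Let $g$ be a standard Gaussian vector in $\R^n$, let $\bar g$ be the mean of its entries, and let $h'$ be an independent centred Gaussian vector in $H$ with covariance $R$. We can take
\[u=p^{-1/2}(g+h),\qquad h=h'-\bar g\one .\]
Both $\max\abs{g_k}$ and $\norm h$ are $\tO(1)$, so $\max\abs{u_k}=\tO(p^{-1/2})$ and $Q(v)=\tO(1)$. Since $\E Q(u)=p-1$, it follows that $u\in U$ with probability tending to one. The law of large numbers, together with the triangle inequality in $\ell^2$ and $\ell^4$, gives
\begin{equation}
\label{eqn:even}
\sum_ku_k^2\to2,\qquad p\sum_ku_k^4\to6 .
\end{equation}
Using $\sum_k(g_k+h_k)=0$, we find
\[p\sum_ku_k^3=\frac1{\sqrt p}\sum_k(g_k^3-3g_k)+\frac3{\sqrt p}\sum_k(g_k^2-1)h_k+\tO(p^{-1/2}).\]
The middle term tends to zero: indeed $\sum_k(g_k^2-1)h_k'$ has second moment $2\tr R$, and $\bar g\sum_k(g_k^2-1)$ is bounded in probability. The variance of $g_k^3-3g_k$ is $6$, so by the central limit theorem
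\begin{equation}
\label{eqn:odd}
-\frac p6\sum_ku_k^3\to Z\quad\text{in law.}
\end{equation}

Next we estimate the terms involving $W$. Let $\tilde v=v-\frac1{2p}\one$. It differs from the vector with entries $(g_k^2-1)/2p$ by a vector of norm $\tO(1/p)$. On the former, the quadratic form $W$ has expectation $\tr W/2p^2$; on the latter we use $W\le p\,\mathrm{Id}$. This gives $\tilde v^TW\tilde v=\tO(1/p)$. Moreover $\E\,u^TWu=\tr R$, so $u^TWu=\tO(1)$. Using $W\one=p\one$, the Cauchy--Schwarz inequality and \eqref{eqn:even}, we obtain
\begin{equation}
\label{eqn:W}
u^TWv=u^TW\tilde v\to0,\qquad v^TWv=\tilde v^TW\tilde v+\sum_kv_k-\frac n{4p}\to\frac12 .
\end{equation}

We can now expand $\Phi$. Write $\E\,e^{i\theta_{X_I}}=1+\epsilon_I$, where the expectation is over $X_I$ only, so that $\epsilon_I=q_I^T(iu-v)$. Then
\begin{gather*}
\sum_I\epsilon_I=-p\sum_kv_k,\qquad \sum_I\epsilon_I^2=-u^TWu+v^TWv-2i\,u^TWv,\\
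\sum_I\abs{\epsilon_I}^3\le\max_k\abs{\theta_k}\,(u^TWu+v^TWv)\to0 .
\end{gather*}
Furthermore $v_k=\frac12u_k^2+\frac18u_k^4+O(u_k^6)$ and $\theta_k=u_k+\frac16u_k^3+O(\abs{u_k}^5)$, while $p\sum_k\abs{u_k}^5\to0$. Hence $\Phi$ has a logarithm which satisfies
\[\log\Phi=-Q(u)-\frac p8\sum_ku_k^4-\frac12v^TWv-\frac{ip}6\sum_ku_k^3+o(1).\]
Finally, $\log J=\frac12\norm u^2+o(1)\to1$. By \eqref{eqn:even} and \eqref{eqn:W}, the real part of $\log Y$ tends to $-\frac34-\frac14+1=0$. By \eqref{eqn:odd}, its imaginary part tends to $Z$ in law.
\end{proof}

\section{The growth of $c(p)$}
\label{sec:growth}
It remains to put the factors together. Besides Stirling's series, we need the expansion of the Barnes $G$-function \cite{Barnes}: as $m\to\infty$,
\[\log\prod_{k=1}^{m-1}k!=\frac{m^2}2\log m-\frac{3m^2}4+\frac m2\log2\pi-\frac1{12}\log m+\zeta'(-1)+o(1).\]

\begin{theorem}
\label{thm:main}
The equivalence \eqref{eqn:main} holds. That is, with $A$ as in \eqref{eqn:A},
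\begin{multline*}
\log c(p)=2p^2\log p+(1-2\log2\pi)\,p^2+p\log p+2(1-\log\pi)\,p\\
+\frac{43}{12}\log p+\log A+o(1).
\end{multline*}
\end{theorem}
\begin{proof}
By Proposition~\ref{prop:formula} and \eqref{eqn:KP}, $\log c(p)$ is the sum of three terms, which we expand up to $o(1)$. The formulae of Stirling and Barnes give
\[\log\frac{(p!)^{2p-1}}{1!\dotsm(2p-1)!}=(1-2\log2)p^2+p-\frac12\log2\pi p+\frac1{12}\log2p+\frac16-\zeta'(-1)+o(1).\]
Since $-\log2s_1=\log(N/2\pi)+\pi^2/6N^2+O(N^{-4})$, Lemma~\ref{lemma:polygon} gives
\[f(y^*)=\Bigl(2p^2+2p+\frac12\Bigr)\log2p-(2p^2+p)\log2\pi+p+\frac34+\frac{\pi^2}{12}+o(1).\]
By Lemma~\ref{lemma:det} and Proposition~\ref{prop:llt},
\[\log\mathbb P(L=p\one)=-(p-1)\log2\pi-\Bigl(p-\frac72\Bigr)\log p+\frac12\log2-2\log\pi+\frac56+o(1).\]
Adding the three expansions, we obtain the statement.
\end{proof}

\begin{remark}
For $p=2,3,4,5$, the ratio of $c(p)$ to the right-hand side of \eqref{eqn:main} is approximately $1.56$, $1.38$, $1.30$, $1.24$. For $p=14$ the right-hand side is about $6.8\cdot10^{240}$, in agreement with the $241$ digits found in \cite{SK1}.
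\end{remark}

\end{document}
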